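\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\loc}{\mathrm{loc}}

\title{Green's function asymptotics at spectral edges of periodic elliptic operators. A mean value proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuchment and Raich found the asymptotics of the Green's function of a periodic elliptic operator at a non-degenerate spectral edge in dimensions $d\geq3$. We give a short proof of their theorem, with the same hypotheses and the same error term. A mean value property of solutions expresses the full Green's function exactly as one scalar integral over the Brillouin zone. One finite difference estimate then gives the asymptotics of this integral.
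\end{abstract}

\section{Introduction}

Consider in $\R^d$ the operator
\begin{equation}\label{E:L}
L=L(x,D)=\sum_{j,l=1}^d\big(D_j+b_j(x)\big)a_{jl}(x)\big(D_l+b_l(x)\big)+c(x),
\end{equation}
where $D_j=-i\p/\p x_j$. Its coefficients are real, smooth, and \textbf{$\Z^d$-periodic}. It is \textbf{elliptic}: the matrix $(a_{jl}(x))$ is symmetric and uniformly positive definite. On the domain $H^2(\R^d)$, it is self-adjoint in $L^2(\R^d)$.

Let $\T=\R^d/\Z^d$, and let $B=[-\pi,\pi]^d$ be the \textbf{Brillouin zone}. For each \textbf{quasimomentum} $k\in\R^d$, the operator $L(k)=L(x,D+k)$ with domain $H^2(\T)$ is self-adjoint in $L^2(\T)$ and has compact resolvent. Its eigenvalues $\lam_1(k)\leq\lam_2(k)\leq\dots$, the \textbf{band functions}, are continuous and $2\pi\Z^d$-periodic in $k$. Their ranges make up the spectrum of $L$ and may be separated by \textbf{spectral gaps} \cite{Kuch,RS}.

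At and below the bottom of the spectrum, the behavior of the Green's function at infinity was determined by Babillot \cite{Bab} and by Murata and Tsuchida \cite{MT}. Kuchment and Raich \cite{KR} treated the edges of internal gaps. Their work was continued into the gaps in \cite{KKR} and extended to abelian coverings in \cite{Kha}. The purpose of this text is to give a simpler proof of the theorem of \cite{KR}. As in that paper, we place the edge at zero and impose the following conditions.

\medskip
\noindent{\bf Assumption A}\\
{\em For some band function $\lam:=\lam_j$, some $k_0\in B$, and some $\delta>0$:
\begin{description}
\item[A1] $\lam(k_0)=0$;
\item[A2] $|\lam_i(k)|>\delta$ for all $k$ and all $i\neq j$;
\item[A3] $\lam$ attains its minimum only on $k_0+2\pi\Z^d$;
\item[A4] the Hessian $H$ of $\lam$ at $k_0$ is positive definite.
\end{description}}

Tao and Yang \cite{TY} have recently shown that such edge behavior is generic for Schr\"odinger operators with bounded potentials, provided that finitely many minima are allowed in A3. We treat that variant, as well as the other side of a gap, in Section \ref{S:remarks}.

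Let $\vp$ be a periodic function spanning the kernel of $L(k_0)$, and set
\begin{equation}\label{E:E}
q(k)=\tfrac12\,k\cdot Hk,\qquad
E(z)=\frac{\pi^{-d/2}\,\Gamma(\frac{d-2}{2})}{2\sqrt{\det H}\;|H^{-1/2}z|^{d-2}}.
\end{equation}
We write $(f,g)=\int f\bar g$ for the pairing on $\R^d$ and $(f,g)_\T$ for the one on $\T$.

\begin{theorem}[Kuchment and Raich \cite{KR}]\label{T:main}
Suppose that $d\geq3$ and Assumption A holds. For small $\epsilon>0$, put $R_{-\epsilon}=(L+\epsilon)^{-1}$.
\begin{enumerate}
\item There is an operator $R:L^2_{\comp}(\R^d)\to L^2_{\loc}(\R^d)$ such that $(R_{-\epsilon}f,g)\to(Rf,g)$ as $\epsilon\to0$, for all $f,g\in L^2_{\comp}(\R^d)$.
\item The \textbf{Green's function} $G$, i.e., the Schwartz kernel of $R$, satisfies
\begin{equation}\label{E:main}
G(x,y)=E(x-y)\,e^{ik_0\cdot(x-y)}\,\frac{\vp(x)\overline{\vp(y)}}{\|\vp\|^2_{L^2(\T)}}+O\big(|x-y|^{1-d}\big)
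\end{equation}
uniformly as $|x-y|\to\infty$.
\end{enumerate}
\end{theorem}

In \cite{KR}, the leading term also carries a factor $1+O(|x-y|^{-1})$. Since $\vp$ is bounded, the two formulations are equivalent.

The proofs in \cite{KR,Kha} split $R$ into a ``reduced'' part, coming from one band near $k_0$, and a remainder. The reduced part is analyzed in \cite{KR} by expanding an integrand into homogeneous terms and estimating these one by one. The remainder involves all the other bands, and its kernel needs a separate pointwise estimate. This step is outlined in \cite{KR}, and is handled by pseudodifferential methods in \cite{KKR,Kha}.

We do not split $R$. The value at $x$ of a solution of $Lu=0$ is its pairing with a fixed $L^2$-function $\mu_x$ supported near $x$. Away from the diagonal, $G$ is a solution in each variable, and so
\[
G(x,y)=(R\mu_y,\mu_x).
\]
The Floquet transform turns the right hand side into a scalar integral, and no remainder operator appears. The eigenfunction at the edge is also a solution, so the same property identifies the coefficient of the pole of the integrand. After this pole is subtracted, a finite difference in $k$ gives the error term, without cut-off functions or further expansion.

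The use of the Floquet transform and the proof of the first claim by dominated convergence come from \cite{KR}. The other devices are classical. The function $\mu_x$ is a reproducing kernel of Bergman type \cite{Aron}; it encodes the interior estimates that are commonly used, and suggested in \cite{KR}, for obtaining pointwise bounds on kernels. The shift by half a period is taken from the standard bound for Fourier coefficients by a modulus of continuity \cite[Ch.~II]{Zyg}. It replaces the dyadic decomposition usual for integrals of this kind \cite{Bab,Stein}. Liu and Slade \cite{LS} also combine subtraction of a model Green's function with $L^1$-bounds on differences, for convolution equations on $\Z^d$. Our contribution is the exact formula of Proposition \ref{P:exact} and the short route from it to \eqref{E:main}.

Section \ref{S:reduction} proves the first claim of the theorem and the exact formula. The asymptotics is derived in Section \ref{S:asymptotics}, and Section \ref{S:remarks} records some extensions.

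\section{Reduction to a single scalar integral}\label{S:reduction}

The operator $e^{-ik_0\cdot x}Le^{ik_0\cdot x}=L(x,D+k_0)$ again has the form \eqref{E:L}. Passing to it moves the minimum of $\lam$ to the origin and multiplies kernels by $e^{-ik_0\cdot(x-y)}$. We may therefore assume that
\[
k_0=0,\qquad L\vp=0,\qquad \|\vp\|_{L^2(\T)}=1.
\]
The letter $C$ denotes positive constants that do not depend on $x$, $y$, $k$, or $\epsilon$. By A1, A3, A4, and compactness,
\begin{equation}\label{E:lower}
\lam(k)\geq|k|^2/C\quad\text{on } B':=[-3\pi/2,3\pi/2]^d.
\end{equation}

\subsection{Standard tools}

We rely on three textbook facts.

\begin{description}
\item[(F)] \emph{Floquet decomposition} \cite{Kuch}, \cite[\S XIII.16]{RS}. The \textbf{Floquet transform}
\[
\hat f(k)(w)=\sum_{\gamma\in\Z^d}f(w+\gamma)e^{-ik\cdot(w+\gamma)}
\]
is unitary from $L^2(\R^d)$ onto $L^2\big(B,(2\pi)^{-d}dk;L^2(\T)\big)$, and $\widehat{Lf}(k)=L(k)\hat f(k)$ for $f\in H^2(\R^d)$.

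\item[(E)] \emph{Interior regularity} \cite[Ch.~5, \S11]{Taylor}. A distribution $u$ annihilated in an open set $\Omega$ by an elliptic operator with smooth coefficients is smooth in $\Omega$. For each compact $K\subset\Omega$, one has $\max_K|u|\leq C_K\|u\|_{L^2(\Omega)}$ with $C_K$ independent of $u$. Every derivative of $u$ obeys a bound of the same form.

\item[(N)] \emph{Newtonian potential.} For $d\geq3$, the Fourier transform $\int e^{-ik\cdot z}E(z)\,dz$ equals $1/q(k)$ in the sense of tempered distributions. This is the formula for the fundamental solution of the Laplacian \cite[Ch.~3]{Taylor} after a linear change of variables.
\end{description}

\subsection{The limit of the resolvent}

\begin{lemma}\label{L:limit}
The first claim of Theorem \ref{T:main} holds, the operator $R$ is continuous, and
\begin{equation}\label{E:R}
(Rf,g)=\frac1{(2\pi)^d}\int_B\big(L(k)^{-1}\hat f(k),\hat g(k)\big)_\T\,dk,\qquad f,g\in L^2_{\comp}(\R^d).
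\end{equation}
The integrand is $2\pi\Z^d$-periodic and belongs to $L^1(B)$.
\end{lemma}

\begin{proof}
For $0\leq\epsilon\leq\delta/2$, all eigenvalues of $L(k)+\epsilon$ other than $\lam(k)+\epsilon$ exceed $\delta/2$ in modulus. Hence $\|(L(k)+\epsilon)^{-1}\|\leq C|k|^{-2}$ on $B\setminus\{0\}$ by \eqref{E:lower}, and this majorant is integrable because $d\geq3$. If $f$ is supported in a compact set $K$, the sum defining $\hat f$ is finite, and $\|\hat f(k)\|\leq C_K\|f\|$ for all $k$.

By (F), for $\epsilon>0$ the number $(R_{-\epsilon}f,g)$ is the right hand side of \eqref{E:R} with $L(k)+\epsilon$ in place of $L(k)$. Dominated convergence lets us send $\epsilon$ to zero. The limit is bounded by $C_K\|f\|\|g\|$ for $f,g$ supported in $K$, so it defines a continuous operator $R$.

Finally, shifting $k$ by $\kappa\in2\pi\Z^d$ multiplies $\hat f$ and $\hat g$ by $e^{-i\kappa\cdot w}$ and conjugates $L(k)$ by the same unitary factor. The integrand is therefore periodic.
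\end{proof}

\subsection{A mean value property}

Let $U_x$ be the open ball of radius $1/2$ centered at $x$.

\begin{lemma}\label{L:mean}
For each $x\in\R^d$ there is $\mu_x\in L^2(U_x)$, with $\|\mu_x\|\leq C$, such that
\begin{equation}\label{E:mean}
u(x)=(u,\mu_x)\quad\text{whenever $u\in L^2(U_x)$ and $Lu=0$ in $U_x$.}
\end{equation}
\end{lemma}

\begin{proof}
Apply (E) to the balls of radii $1/8$ and $1/4$ about a point $x_0$. This gives $|u(x)|\leq C\|u\|_{L^2(U_x)}$ for such solutions, with one constant for all $|x-x_0|\leq1/8$. By periodicity and compactness, one constant serves for all $x$. The Riesz representation theorem now provides $\mu_x$.
\end{proof}

Extend $\mu_x$ by zero and put $v_x(k)=e^{ik\cdot x}\hat\mu_x(k)\in L^2(\T)$. On the unit cube centered at $x$, this is just the function $w\mapsto e^{ik\cdot(x-w)}\mu_x(w)$. It is thus smooth in $k$, and
\begin{equation}\label{E:v}
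\|\p_k^\alpha v_x(k)\|\leq\|\mu_x\|\leq C\ \text{ for all }\alpha,\qquad
(\vp,v_x(0))_\T=(\vp,\mu_x)=\vp(x).
\end{equation}

\subsection{An exact formula for the Green's function}

\begin{prop}\label{P:exact}
The kernel $G$ is smooth off the diagonal. For $|x-y|>1$,
\begin{equation}\label{E:exact}
G(x,y)=\frac1{(2\pi)^d}\int_Be^{ik\cdot(x-y)}F(k)\,dk,\quad
F(k):=\big(L(k)^{-1}v_y(k),v_x(k)\big)_\T,
\end{equation}
and the integrand is $2\pi\Z^d$-periodic.
\end{prop}

\begin{proof}
By \eqref{E:R} and (F), we have $(Rf,Lg)=(RLf,g)=(f,g)$ for $f,g\in C_0^\infty(\R^d)$. Hence $L_xG=\overline L_yG=0$ off the diagonal, where $\overline Lu:=\overline{L\bar u}$. Since $L_x+\overline L_y$ is elliptic in $\R^{2d}$, the kernel is smooth there by (E).

If $|x-y|>1$, the closures of $U_x$ and $U_y$ are disjoint. For $w\in U_x$, apply \eqref{E:mean} to the solution $\overline{G(w,\cdot)}$ in $U_y$ to get $(R\mu_y)(w)=G(w,y)$. Then apply it to the solution $G(\cdot,y)$ in $U_x$ to get $(R\mu_y,\mu_x)=G(x,y)$. It remains to use Lemma \ref{L:limit} with $f=\mu_y$ and $g=\mu_x$.
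\end{proof}

\section{Asymptotics of the Green's function}\label{S:asymptotics}

Put $z=x-y$ and $\rho=\vp(x)\overline{\vp(y)}$, so that $|\rho|\leq C$. Our task is to show that $|G(x,y)-\rho E(z)|\leq C|z|^{1-d}$ for large $|z|$.

\subsection{Subtracting the pole}

\begin{lemma}\label{L:pole}
The function $m=F-\rho/q$ is smooth on $B'\setminus\{0\}$ and satisfies there
\begin{equation}\label{E:symbol}
|\p^\alpha m(k)|\leq C|k|^{-1-|\alpha|},\qquad|\alpha|\leq d.
\end{equation}
\end{lemma}

\begin{proof}
The operator $L(k):H^2(\T)\to L^2(\T)$ is a polynomial in $k$, so $(\zeta-L(k))^{-1}$ is smooth in $(\zeta,k)$ wherever it exists. Together with \eqref{E:v}, this proves the lemma outside any fixed neighborhood of the origin.

On a small closed ball about the origin we have $0\leq\lam(k)<\delta$. By A2, the Riesz integrals
\[
I_n(k)=\frac1{2\pi i}\oint_{|\zeta|=\delta}\zeta^n(\zeta-L(k))^{-1}d\zeta,\qquad n=-1,0,1,
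\]
are smooth on this ball. Evaluating them on an eigenbasis of $L(k)$ shows that $I_0(k)$ is the orthogonal projector onto the one-dimensional eigenspace of $\lam(k)$, that $\lam(k)=\operatorname{tr}I_1(k)$, and that
\[
\lam(k)L(k)^{-1}=I_0(k)-\lam(k)I_{-1}(k),\qquad k\neq0.
\]
Thus $\lam$ is smooth, and $A:=\lam F$ extends smoothly to the origin. By \eqref{E:v}, each derivative of $A$ is bounded uniformly in $x,y$, and
\[
A(0)=(v_y(0),\vp)_\T\,(\vp,v_x(0))_\T=\rho.
\]

Now write $m=N_0/Q$, where
\[
N_0=(A-\rho)q+\rho(q-\lam),\qquad Q=\lam q.
\]
These smooth functions vanish at the origin to orders at least $3$ and $4$, respectively. By the quotient rule, $\p^\alpha m=N_\alpha/Q^{|\alpha|+1}$, where
\[
N_{\alpha+e_l}=Q\,\p_lN_\alpha-(|\alpha|+1)N_\alpha\,\p_lQ.
\]
Each step raises the guaranteed order of vanishing by $3$ and keeps the bounds on derivatives uniform in $x,y$. Taylor's formula gives $|N_\alpha(k)|\leq C|k|^{3(|\alpha|+1)}$, while $Q(k)\geq|k|^4/C$ by \eqref{E:lower}. This proves \eqref{E:symbol}.
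\end{proof}

\subsection{Shifting by half a period}\label{SS:shift}

Let $|z|\geq2d$, and define
\[
h=\frac{\pi z}{|z|^2},\qquad r=d|h|=\frac{\pi d}{|z|}\leq\frac\pi2,\qquad \Delta_hf(k)=f(k)-f(k+h).
\]
Since $e^{ih\cdot z}=-1$, the function $e^{ik\cdot z}\Delta_hF(k)$ is the sum of the periodic function $e^{ik\cdot z}F(k)$ and its translate by $h$. Replacing $F$ by $\Delta_hF$ therefore doubles the integral in \eqref{E:exact} and keeps the integrand periodic. After $d$ such steps,
\begin{equation}\label{E:Gdiff}
2^dG(x,y)=\frac1{(2\pi)^d}\int_Be^{ik\cdot z}\Delta_h^dF(k)\,dk.
\end{equation}

To estimate differences, we use the identity
\[
\Delta_h^df(k)=\int_{[0,1]^d}\big((-h\cdot\nabla)^df\big)\big(k+(t_1+\dots+t_d)h\big)\,dt,
\]
valid when $f$ is smooth near the segment $[k,k+dh]$. If $|k|\geq2r$, all points of this segment have modulus at least $|k|/2$. If $k\in B$, the segment lies in $B'$. So \eqref{E:symbol} gives
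\begin{equation}\label{E:far1}
|\Delta_h^dm(k)|\leq Cr^d|k|^{-d-1},\qquad k\in B,\ |k|\geq2r.
\end{equation}
Outside $B$ we have $|k|\geq\pi\geq2r$, and the homogeneity of $1/q$ gives
\begin{equation}\label{E:far2}
|\Delta_h^d(1/q)(k)|\leq Cr^d|k|^{-d-2}\leq Cr^d|k|^{-d-1},\qquad k\notin B.
\end{equation}

In particular, the locally integrable function $\Delta_h^d(1/q)$ belongs to $L^1(\R^d)$. By (N), it is the Fourier transform of $(1-e^{-ih\cdot w})^dE(w)$, a continuous function of $w$. Fourier inversion at $w=z$ yields
\begin{equation}\label{E:Ediff}
2^dE(z)=\frac1{(2\pi)^d}\int_{\R^d}e^{ik\cdot z}\Delta_h^d(1/q)(k)\,dk.
\end{equation}

Subtracting $\rho$ times \eqref{E:Ediff} from \eqref{E:Gdiff}, we obtain
\[
(4\pi)^d|G(x,y)-\rho E(z)|\leq\int_B|\Delta_h^dm|\,dk+|\rho|\int_{\R^d\setminus B}|\Delta_h^d(1/q)|\,dk.
\]
Where $|k|\geq2r$, we use \eqref{E:far1} and \eqref{E:far2}. Where $|k|<2r$, we write $\Delta_h^dm$ as a signed sum of $2^d$ translates of $m$ by vectors of length at most $r$, and use $|m(k)|\leq C/|k|$ on the ball $\{|k|<3r\}\subset B'$. The result is
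\[
|G(x,y)-\rho E(z)|\leq C\int_{|k|<3r}\frac{dk}{|k|}+Cr^d\int_{|k|\geq2r}\frac{dk}{|k|^{d+1}}\leq Cr^{d-1}.
\]
As $r=\pi d/|z|$, this is \eqref{E:main}, and Theorem \ref{T:main} is proved.\qed

\section{Final remarks}\label{S:remarks}

\begin{itemize}
\item Semiboundedness of $L$ was never used. An edge at which a band function has a non-degenerate maximum is covered by the same proof, applied to $-L$.

\item Suppose that, instead of A3, the minimum $0$ of $\lam$ is attained at finitely many points $k_1,\dots,k_n$ modulo $2\pi\Z^d$, each with a positive definite Hessian (condition A3$'$ of \cite{KR}). Let $q_p$, $E_p$, and the normalized function $\vp_p$ correspond to $k_p$, and put $\psi_p(x)=e^{ik_p\cdot x}\vp_p(x)$. Then
\[
G(x,y)=\sum_{p=1}^nE_p(x-y)\,\psi_p(x)\overline{\psi_p(y)}+O\big(|x-y|^{1-d}\big).
\]
To see this, translate $B$ so that a representative of every $k_p$ lies in its interior, and take for $B'$ a slightly larger cube containing no other zeros of $\lam$. Since $L\psi_p=0$, Lemma \ref{L:mean} gives $(\vp_p,v_x(k_p))_\T=\vp_p(x)$. The proof now applies, for large $|x-y|$, to
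\[
m(k)=F(k)-\sum_{p=1}^n\frac{\vp_p(x)\overline{\vp_p(y)}}{q_p(k-k_p)},
\]
with $|k|$ replaced in all estimates by the distance from $k$ to $\{k_1,\dots,k_n\}$.

\item By (E), the functional $u\mapsto\p^\alpha u(x)$ can take the place of $u\mapsto u(x)$ in Lemma \ref{L:mean}, and the rest of the argument is unchanged. With $\psi(x)=e^{ik_0\cdot x}\vp(x)/\|\vp\|_{L^2(\T)}$, we get for all multi-indices $\alpha,\beta$
\[
\p_x^\alpha\p_y^\beta G(x,y)=E(x-y)\,\p^\alpha\psi(x)\,\overline{\p^\beta\psi(y)}+O\big(|x-y|^{1-d}\big).
\]
\end{itemize}

\begin{thebibliography}{99}

\bibitem{Aron} N.~Aronszajn, Theory of reproducing kernels, \emph{Trans. Amer. Math. Soc.} \textbf{68} (1950), 337--404.

\bibitem{Bab} M.~Babillot, Th\'eorie du renouvellement pour des cha\^{\i}nes semi-markoviennes transientes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{24} (1988), 507--569.

\bibitem{Kha} M.~Kha, Green's function asymptotics of periodic elliptic operators on abelian coverings of compact manifolds, \emph{J. Funct. Anal.} \textbf{274} (2018), 341--387; arXiv:1511.00276.

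\bibitem{KKR} M.~Kha, P.~Kuchment, and A.~Raich, Green's function asymptotics near the internal edges of spectra of periodic elliptic operators. Spectral gap interior, \emph{J. Spectr. Theory} \textbf{7} (2017), 1171--1233; arXiv:1508.06703.

\bibitem{Kuch} P.~Kuchment, \emph{Floquet Theory for Partial Differential Equations}, Birkh\"auser, Basel, 1993.

\bibitem{KR} P.~Kuchment and A.~Raich, Green's function asymptotics near the internal edges of spectra of periodic elliptic operators. Spectral edge case, \emph{Math. Nachr.} \textbf{285} (2012), 1880--1894; arXiv:1110.0225.

\bibitem{LS} Y.~Liu and G.~Slade, Gaussian deconvolution and the lace expansion, arXiv:2310.07635.

\bibitem{MT} M.~Murata and T.~Tsuchida, Asymptotics of Green functions and Martin boundaries for elliptic operators with periodic coefficients, \emph{J. Differential Equations} \textbf{195} (2003), 82--118.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

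\bibitem{Stein} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, Princeton, 1993.

\bibitem{TY} Z.~Tao and M.~Yang, Band edges of periodic Schr\"odinger operators are generically isolated and nondegenerate, arXiv:2608.30189.

\bibitem{Taylor} M.~E.~Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, New York, 2011.

\bibitem{Zyg} A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, Cambridge, 1959.

\end{thebibliography}

\end{document}
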